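\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{{\mathbb{R}^N}}
\newcommand{\de}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\Oe}{{\Omega_\varepsilon}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\textbf{Boundary spikes for Neumann problems with potentials: a proof without reduction}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper concerns positive solutions of
\begin{equation}\label{P}
\begin{cases}
-\eps^2\dv(J(x)\n u)+V(x)u=u^p&\text{in }\Omega,\\
\de u/\de\nu=0&\text{on }\de\Omega.
\end{cases}
\end{equation}
Here $\Omega\subset\RN$, $N\ge3$, is a bounded smooth domain, $\nu$ is its outer normal, $1<p<(N+2)/(N-2)$, and $J,V\in C^2(\RN)$.

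For $J\equiv V\equiv1$, boundary spikes are located by the mean curvature $H$ of $\de\Omega$; see Ni and Takagi \cite{NT}, Li \cite{Li}, and del Pino, Felmer and Wei \cite{dPFW}. Pomponio \cite{P} found what replaces $H$ when the potentials satisfy
\begin{description}
\item[(J)] $\inf_\Omega J>0$;
\item[(V)] $\inf_\Omega V>0$.
\end{description}
Let $\bar U\in H^1(\RN)$ be the positive radial solution of $-\Delta\bar U+\bar U=\bar U^p$. For $Q\in\overline\Omega$ put
\[
\Gamma(Q)=V(Q)^{\frac{p+1}{p-1}-\frac N2}J(Q)^{\frac N2},\qquad
U^Q(x)=V(Q)^{\frac1{p-1}}\,\bar U\big(x\sqrt{V(Q)/J(Q)}\big).
\]
We say that $u_\eps$ \emph{concentrates at} $Q_\eps\in\de\Omega$ if
\begin{equation}\label{conc}
\big\|u_\eps(\eps\,\cdot)-U^{Q_\eps}(\cdot-Q_\eps/\eps)\big\|_{H^1(\Omega/\eps)}\to0\quad\text{as }\eps\to0.
\end{equation}
Our purpose is a short proof of the main theorem of \cite{P}.

\begin{theorem}\label{th1}
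Assume {\bf (J)} and {\bf (V)}, and let $Q_0\in\de\Omega$ be either
\begin{description}
\item[$(a)$] a non-degenerate critical point of $\Gamma|_{\de\Omega}$, or
\item[$(b)$] a strict local minimum or maximum point of $\Gamma|_{\de\Omega}$.
\end{description}
Then for all small $\eps>0$ problem \eqref{P} has a positive solution $u_\eps$, and $u_\eps$ concentrates at points $Q_\eps\to Q_0$.
\end{theorem}

With two further lemmas, the method also gives the second theorem of \cite{P}. There $J$ and $V$ are constant on $\de\Omega$, so $U=U^Q$ is the same for all $Q\in\de\Omega$, and the relevant function is\footnote{This is the function $\bar\Sigma$ of \cite{P}, in the form given in Theorem 5.1 there. The sign of $k_4$ in Remark 5.3 of \cite{P} has to be reversed to agree with that theorem.}
\begin{multline*}
\Sigma(Q)=\frac12\int_{\{x\cdot\nu(Q)<0\}}\big(J'(Q)[x]\,|\n U|^2+V'(Q)[x]\,U^2\big)\,dx\\
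-H(Q)\int_{\R^{N-1}}\Big[\frac{N-1}8J(Q)U(x',0)^2+\frac{p-1}{4(p+1)}U(x',0)^{p+1}|x'|^2\Big]dx'.
\end{multline*}

\begin{theorem}\label{th2}
Assume {\bf (J)} and {\bf (V)}, and let $J$ and $V$ be constant on $\de\Omega$. Then the conclusion of Theorem \ref{th1} holds at every strict local minimum or maximum point $Q_0$ of $\Sigma$.
\end{theorem}

The proof in \cite{P} is a Liapunov--Schmidt reduction. It needs the non-degeneracy of $\bar U$, a uniform inverse of the linearized operator, a correction term with estimates on its derivatives, and a $C^1$ expansion of the reduced functional. Our proof of Theorem \ref{th1} uses none of these, and it needs no rate of decay or of convergence. We add to the Sobolev quotient a function of one number, the second moment of $u^{p+1}$ about $Q_0$. This penalty forces low critical points to be single boundary spikes near $Q_0$, so the standard minimax principle can be used with no localization. The penalty vanishes when the moment is small, so it is removed with no estimate on the tail of the solution. Minima, maxima and saddles are treated together.

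Variational constructions of spikes are well known, in particular \cite{dPFW} for the Neumann problem and \cite{dPF,dAPR,BT,Z} for the Schr\"odinger equation. The closest to ours is that of d'Avenia, Pomponio and Ruiz \cite{dAPR}, from which we take the linking by a projected barycentre. The papers \cite{dPF,dAPR,BT,Z} allow general nonlinearities, and they localize by truncations, special flows or gradient estimates. We avoid these by using the homogeneity of $u^p$ and, as in \cite{P}, the uniqueness of $\bar U$. Nonlocal penalties that vanish below a threshold come from Byeon and Wang \cite{BW} and Byeon and Jeanjean \cite{BJ}. Lemma \ref{lem:cpt} is a concentration-compactness argument in the manner of Lions \cite{L}, and Lemma \ref{lem:loc} is a form of the Pohozaev argument of Wang \cite{W}. What we have not seen elsewhere is the logarithmic second-moment penalty, together with Lemma \ref{lem:g}, which shows that it creates no new critical point at the relevant level. We do not discuss the multiplicity results in Section 6 of \cite{P}.

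Section 2 contains the compactness lemma, Section 3 the penalized functional and Section 4 the minimax argument. The theorems are proved in Section 5.

\begin{center}{\bf Notation}\end{center}
\begin{itemize}
\item We take $Q_0=0$ and write $q=p+1$, $\Oe=\Omega/\eps$ with $0<\eps\le1$, and $\Pi_Q=\{x:x\cdot\nu(Q)<0\}$. Sequences $\eps_n$ always tend to $0$.
\item Integrals with no domain are over $\Oe$, and $|\cdot|_q$ is the norm of $L^q(\Oe)$. On $H^1(\Oe)$ we use $(u\mid v)=\int J(\eps x)\n u\cdot\n v+V(\eps x)uv$ and its norm $\|\cdot\|$.
\item For $Q\in\de\Omega$, $U_{\eps,Q}=U^Q(\cdot-Q/\eps)$ and $Z_{\eps,Q}=U_{\eps,Q}/|U_{\eps,Q}|_q$.
\item $T$ is the tangent space of $\de\Omega$ at $0$. Near $0$ we parametrize $\de\Omega$ by $\psi(z)=z+\zeta(z)\nu(0)$, $z\in T$, where $\zeta(0)=0$ and $\n\zeta(0)=0$.
\item $H$ is the average of the principal curvatures, positive for a ball.
\end{itemize}

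\section{Preliminary facts and a compactness lemma}

We use two classical facts about $\bar U$.
\begin{description}
\item[(U1)] Every nonnegative nonzero solution of $-\Delta v+v=v^p$ in $H^1(\RN)$ is a translate of $\bar U$, which is strictly decreasing in $|x|$ \cite{GNN,K}.
\item[(U2)] The infimum of $\|v\|_{H^1(\RN)}/\|v\|_{L^q(\RN)}$ is attained \cite{L}. By {\bf (U1)}, it is attained at $\bar U$.
\end{description}
Set
\[
\gamma(Q)=\Big(\frac12\int_\RN(U^Q)^q\Big)^{1-2/q}=\Big(\frac{\Gamma(Q)}2\int_\RN\bar U^q\Big)^{1-2/q},\qquad c=\gamma(0).
\]
Conditions $(a)$ and $(b)$ are unchanged if $\Gamma$ is replaced by $\gamma$. Scaling and even reflection turn {\bf (U2)} into the inequality
\begin{equation}\label{half}
R_Q(v,\Pi):=\frac{\int_\Pi J(Q)|\n v|^2+V(Q)v^2}{\big(\int_\Pi|v|^q\big)^{2/q}}\ge\gamma(Q)
\end{equation}
for every half-space $\Pi$ and $0\ne v\in H^1(\Pi)$. Equality holds if $v=U^Q$ and $0\in\de\Pi$.

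Rescaling an extension operator of $\Omega$ that is bounded in both $L^2$ and $H^1$ gives extensions $H^1(\Oe)\to H^1(\RN)$ bounded uniformly in $\eps$. We use them tacitly. In particular $S|u|_q^2\le\|u\|^2$, with $S>0$ independent of $\eps$.

On the closed $C^2$ hypersurface $M_\eps=\{u\in H^1(\Oe):\int u_+^q=1\}$ define the barycentre and the second moment
\[
b(u)=\int\eps x\,u_+^q,\qquad d(u)=\int|\eps x|^2u_+^q .
\]
We call a sequence $u_n\in M_{\eps_n}$ a \emph{spike at} $Q$ if $\|u_n-Z_{\eps_n,Q_n}\|\to0$ for some boundary points $Q_n\to Q$. The indicator functions of $(\Omega-Q_n)/\eps_n$ then tend a.e.\ to that of $\Pi_Q$, so dominated convergence gives
\begin{equation}\label{lim}
\|u_n\|^2\to\gamma(Q),\qquad b(u_n)\to Q,\qquad d(u_n)\to|Q|^2 .
\end{equation}

\begin{lemma}\label{lem:cpt}
There is $\delta\in(0,1)$ with the following property. Let $u_n\in M_{\eps_n}$ be nonnegative, with $d(u_n)\le\delta$ and
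\[
(u_n\mid\phi)=\int a_n(\eps_nx)u_n^p\phi\qquad\text{for all }\phi\in H^1(\Omega_{\eps_n}),
\]
where $a_n\to a$ in $C(\overline\Omega)$ and $a\le c+\delta$. Then, along a subsequence, there are boundary points $Q_n\to Q$ such that
\begin{equation}\label{prof}
\big\|a_n(Q_n)^{\frac1{p-1}}u_n-U_{\eps_n,Q_n}\big\|\to0 .
\end{equation}
In particular, this subsequence is a spike at $Q$.
\end{lemma}

\begin{proof}
Taking $\phi=u_n$ shows that $\|u_n\|$ is bounded. Tile $\RN$ by unit cubes $D$. The Sobolev inequality on each cube gives
\[
1=\int u_n^q\le C\|u_n\|^2\max_D\Big(\int_{D\cap\Omega_{\eps_n}}u_n^q\Big)^{1-2/q}.
\]
Pick $P_n\in\Omega_{\eps_n}$ in a maximizing cube. Along a subsequence, $\eps_nP_n\to Q\in\overline\Omega$, the sets $\Omega_{\eps_n}-P_n$ converge to a set $\Pi$ which is a half-space or $\RN$, and $u_n(\cdot+P_n)\to v$ weakly in $H^1(\RN)$, in $L^q_{\rm loc}$ and a.e. On $\Pi$, $v$ is a nonnegative nonzero weak solution of
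\[
-J(Q)\Delta v+V(Q)v=a(Q)v^p,
\]
with the Neumann condition if $\Pi\ne\RN$. Testing with $v$ gives $a(Q)>0$. By {\bf (U1)}, after even reflection if necessary, $v=a(Q)^{-1/(p-1)}U^Q(\cdot-y)$ on $\Pi$, with $y\in\de\Pi$ in the half-space case. Hence
\[
m:=\int_\Pi v^q=\kappa\Big(\frac{\gamma(Q)}{a(Q)}\Big)^{\frac q{q-2}}\ge\kappa\Big(\frac{\gamma(Q)}{c+\delta}\Big)^{\frac q{q-2}},
\]
where $\kappa=1$ for a half-space and $\kappa=2$ for $\RN$.

In particular $m\ge m_0:=(\min\gamma/(c+1))^{q/(q-2)}$. Fatou's lemma gives $m\le1$ and $m|Q|^2\le\delta$, so $|Q|^2\le\delta/m_0$. Since $\gamma$ is continuous and $\gamma(0)=c$, we get $m\ge\kappa(1-\omega(\delta))$, where $\omega\ge0$ does not depend on the sequence and $\omega(\delta)\to0$ as $\delta\to0$. Fix $\delta$ so that
\begin{equation}\label{delta}
\omega(\delta)<\tfrac12,\qquad(c+1)\,\omega(\delta)^{1-2/q}<S .
\end{equation}
Then $\kappa=1$. Replacing $P_n$ by the point of $\de\Omega_{\eps_n}$ nearest to $P_n+y$, we may assume that $y=0$ and $Q_n:=\eps_nP_n\in\de\Omega$.

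Let $w_n=u_n-a(Q)^{-1/(p-1)}U^Q(\cdot-P_n)$. The Brezis--Lieb lemma \cite{BL} gives $|w_n|_q^q\to1-m$. Weak convergence, followed by Fatou's lemma for $(c+\delta-a(\eps_nx))u_n^q$, gives
\[
\|w_n\|^2=\int a(\eps_nx)u_n^q-a(Q)m+o(1)\le(c+\delta)(1-m)+o(1).
\]
Thus $S(1-m)^{2/q}\le(c+1)(1-m)$. As $0\le1-m\le\omega(\delta)$, \eqref{delta} forces $m=1$. So $\|w_n\|\to0$, which implies \eqref{prof}.
\end{proof}

\section{The penalized functional}

With $\delta$ as in Lemma \ref{lem:cpt} and $r>0$, let
\[
h(s)=\frac\delta q\int_0^s\frac{(t-r^2)_+}{t^2}\,dt .
\]
This function vanishes exactly on $[0,r^2]$, has a Lipschitz derivative, depends only on $s/r^2$, and tends to $+\infty$. So there is $\Lambda>1$, independent of $r$, with $h(\Lambda r^2)=c+1$. Moreover
\begin{equation}\label{h}
0\le sh'(s)\le\delta/q\quad(s\ge0),\qquad h(s)\le Cr^4h'(s)^2\quad(s\le\Lambda r^2),
\end{equation}
with $C=q\Lambda^4/(2\delta)$. The last bound follows from $h(s)\le\frac\delta{2q}(s-r^2)_+^2r^{-4}$.

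Let $W\subset T$ be a subspace, $\pi$ the orthogonal projection of $\RN$ onto $W$, and $K>0$. We choose $W$ and $K$ in Section 5. \emph{After that, $r$ is fixed small, independently of $\eps$.} On $M_\eps$ define
\[
I_\eps(u)=\|u\|^2+h(d(u)),\qquad I^k_\eps(u)=I_\eps(u)+k|\pi b(u)|^2\quad(k=0\text{ or }K).
\]
Our solution will be a critical point of $I_\eps$; the functional $I^K_\eps$ serves only to bound its level from below. By \eqref{lim}, along a spike at $Q$ the value of $I_\eps$ tends to
\[
g(Q):=\gamma(Q)+h(|Q|^2),\qquad Q\in\de\Omega .
\]

\begin{lemma}\label{lem:spike}
The functional $I^k_\eps$ satisfies the Palais--Smale condition. If $u_n$ are critical points of $I^k_{\eps_n}$ with $\limsup I^k_{\eps_n}(u_n)\le c$, then Lemma \ref{lem:cpt} applies to a subsequence, and gives a spike at a point $Q$ with $|Q|^2\le\Lambda r^2$.
\end{lemma}

\begin{proof}
Write $b=b(u)$ and $d=d(u)$. Computing the Lagrange multiplier by testing with $u$, we find that a critical point satisfies
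\begin{equation}\label{EL}
\begin{gathered}
(u\mid\phi)=\int a_u(\eps x)u_+^p\phi\qquad\text{for all }\phi\in H^1(\Oe),\\
a_u(x)=\|u\|^2+\tfrac q2h'(d)(d-|x|^2)+qk\,\pi b\cdot(b-x).
\end{gathered}
\end{equation}
Testing with $u_-$ gives $u\ge0$. A Palais--Smale sequence is bounded and satisfies \eqref{EL} up to $o(1)\|\phi\|$. It has a convergent subsequence because $H^1(\Oe)$ embeds compactly in $L^q(\Oe)$.

If $I^k_\eps(u)\le c+1$, then $|b|^2\le d\le\Lambda r^2$. For small $r$ it follows that $d\le\delta$ and, by \eqref{h},
\[
a_u\le\|u\|^2+\tfrac\delta2+qK\sqrt\Lambda\,r\diam\Omega\le I^k_\eps(u)+\delta\quad\text{on }\overline\Omega .
\]
Finally, the $a_{u_n}$ are quadratic polynomials with bounded coefficients, so a subsequence converges in $C(\overline\Omega)$.
\end{proof}

\begin{lemma}\label{lem:loc}
If critical points $u_n$ of $I_{\eps_n}$ form a spike at $Q$, then $Q$ is a critical point of $g$ on $\de\Omega$.
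\end{lemma}

\begin{proof}
Let $X\in C_c^\infty(\RN,\RN)$ be tangent to $\de\Omega$. Its flow $\Phi_t$ preserves $\Omega$. For $|t|\le1$ put
\[
u_n^t(x)=u_n\big(\Phi_{-t}(\eps_nx)/\eps_n\big),\qquad F_n(t)=I_{\eps_n}\big(u_n^t/|u_n^t|_q\big).
\]
By elliptic regularity for the subcritical equation \eqref{EL}, $u_n\in H^2(\Omega_{\eps_n})$; no uniform bound is needed. Hence $t\mapsto u_n^t$ is differentiable in $H^1$, and $F_n'(0)=0$. A change of variables gives
\begin{equation}\label{F}
F_n=E_nG_n^{-2/q}+h(D_n/G_n),
\end{equation}
where, with $\Phi_t$ and $A_t=D\Phi_t$ evaluated at $\eps_nx$,
\begin{gather*}
E_n(t)=\int\big(J(\Phi_t)|A_t^{-\top}\n u_n|^2+V(\Phi_t)u_n^2\big)\det A_t,\\
G_n(t)=\int u_n^q\det A_t,\qquad D_n(t)=\int|\Phi_t|^2u_n^q\det A_t .
\end{gather*}
These three functions are bounded in $C^2([-1,1])$, and $G_n$ is bounded away from $0$, uniformly in $n$. Since $h'$ is Lipschitz, $F_n(t)\le F_n(0)+Ct^2$ with $C$ independent of $n$.

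Fix $t$ and let $A=D\Phi_t(Q)$. Passing to the limit as in \eqref{lim}, and then using \eqref{half},
\[
\lim_nF_n(t)=R_{\Phi_t(Q)}(U^Q\circ A^{-1},A\Pi_Q)+h(|\Phi_t(Q)|^2)\ge g(\Phi_t(Q)),
\]
with equality at $t=0$. Thus $g(\Phi_t(Q))\le g(Q)+Ct^2$ for $t$ of both signs. So the derivative of $g$ along the arbitrary tangent vector $X(Q)$ is zero.
\end{proof}

\begin{lemma}\label{lem:g}
Assume $(a)$ or $(b)$. If $r$ is small, the only critical point of $g$ at level $c$ is $0$.
\end{lemma}

\begin{proof}
Let $Q$ be such a point. Then $|Q|^2\le\Lambda r^2$, so $Q=\psi(z)$ with $z$ small. Put $f=\gamma\circ\psi$. If $|Q|\le r$, then $f(z)=c$ and $\n f(z)=0$, and either hypothesis gives $z=0$.

Suppose $|Q|>r$, and let $\lambda=h'(|Q|^2)>0$. Since $|Q|^2=|z|^2+\zeta(z)^2$, criticality means that
\begin{equation}\label{rad}
\n f(z)=-\lambda\big(2z+O(|z|^3)\big).
\end{equation}
By \eqref{h}, with constants independent of $r$,
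\begin{equation}\label{rim}
0<c-f(z)=h(|Q|^2)\le Cr^4\lambda^2\le C'r^2|\n f(z)|^2 .
\end{equation}
This is impossible if $0$ is a local minimum. In the other cases we show that $|\n f(z)|^2\le C''(c-f(z))$, which contradicts \eqref{rim} for small $r$.

If $0$ is a local maximum, this is Glaeser's inequality: if $L>0$ bounds $D^2f$ near $0$, Taylor's formula gives
\[
c\ge f\big(z+\n f(z)/L\big)\ge f(z)+|\n f(z)|^2/(2L).
\]
In case $(a)$, $|\n f(z)|$ is comparable to $|z|$, and Taylor's formula and \eqref{rad} give
\[
2(c-f(z))=-z\cdot\n f(z)+o(|z|^2)\ge\tfrac12|z|\,|\n f(z)| .\qedhere
\]
\end{proof}

\section{The minimax argument}

We recall the minimax principle (see \cite[Chapter II]{S}). Let $I$ be a $C^1$ functional satisfying the Palais--Smale condition on a complete $C^2$ Hilbert manifold $M$. If $I$ is bounded below, it attains its infimum. Next, let $B$ be a closed Euclidean ball and $\varphi_0\in C(B,M)$, and let $\ell=\inf_\varphi\max_BI\circ\varphi$, the infimum being over all $\varphi\in C(B,M)$ equal to $\varphi_0$ on $\de B$. If $\ell>\max_{\de B}I\circ\varphi_0$, then $\ell$ is a critical value.

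Let $B=\{z\in W:|z|\le r/2\}$, with boundary $\de B$ in $W$, and set
\[
\varphi_\eps(z)=Z_{\eps,\psi(z)},\qquad m_\eps=\min_{M_\eps}I^K_\eps .
\]
By \eqref{lim} and $|\psi(z)|<r$, for small $\eps$ we have $h(d(\varphi_\eps))=0$ on $B$, and
\begin{equation}\label{test}
I_\eps(\varphi_\eps(z))\to\gamma(\psi(z)),\qquad\pi b(\varphi_\eps(z))\to z\qquad\text{uniformly on }B .
\end{equation}

\begin{lemma}\label{lem:link}
Let $\eps$ be small. If $I_\eps\circ\varphi_\eps<m_\eps$ on $\de B$, then $I_\eps$ has a critical point $v_\eps$ with $m_\eps\le I_\eps(v_\eps)\le\max_BI_\eps\circ\varphi_\eps$.
\end{lemma}

\begin{proof}
If $W=\{0\}$, take a minimizer. Otherwise let $\varphi\in C(B,M_\eps)$ equal $\varphi_\eps$ on $\de B$. By \eqref{test}, $z\cdot\pi b(\varphi(z))>0$ on $\de B$, so by Brouwer's theorem $\pi b(\varphi(z))=0$ for some $z\in B$. There $I_\eps(\varphi(z))=I^K_\eps(\varphi(z))\ge m_\eps$. Thus $\ell\ge m_\eps$, and the minimax principle applies.
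\end{proof}

\section{Proofs of Theorems \ref{th1} and \ref{th2}}

\begin{proof}[Proof of Theorem \ref{th1}]
Let $f=\gamma\circ\psi$. In case $(a)$ let $W$ be the negative space of $D^2f(0)$. In case $(b)$ let $W=\{0\}$ for a minimum and $W=T$ for a maximum. For a large $K$ and all small $z\in T$,
\begin{equation}\label{geom}
f(z)<c\quad\text{if }z\in W\setminus\{0\},\qquad\qquad f(z)+K|\pi z|^2\ge c .
\end{equation}
The second inequality is clear for a minimum, and in the other cases it holds because $D^2f(0)+2K\pi$ is positive definite. Now fix $r$ small.

We have $m_\eps\le I^K_\eps(Z_{\eps,0})\to c$. By Lemma \ref{lem:spike}, any sequence of minimizers of $I^K_{\eps_n}$ has a subsequence which is a spike at some $\psi(z)$ with $|z|^2\le\Lambda r^2$. Along it, $\lim m_{\eps_n}\ge f(z)+K|\pi z|^2\ge c$ by \eqref{lim} and \eqref{geom}. Hence $m_\eps\to c$. By \eqref{test} and \eqref{geom}, Lemma \ref{lem:link} applies for all small $\eps$ and gives critical points $v_\eps$ of $I_\eps$ with $I_\eps(v_\eps)\to c$.

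By Lemma \ref{lem:spike}, every sequence $v_{\eps_n}$ has a subsequence which satisfies \eqref{prof} and is a spike at some $Q$. Then $g(Q)=c$, and $Q$ is critical for $g$ by Lemma \ref{lem:loc}. Lemma \ref{lem:g} gives $Q=0$.

It follows that $d(v_\eps)\to0$. So for small $\eps$ we have $h'(d(v_\eps))=0$, and the coefficient in \eqref{EL} is the constant $\|v_\eps\|^2$. Therefore
\[
u_\eps(x)=\|v_\eps\|^{\frac2{p-1}}\,v_\eps(x/\eps)
\]
solves \eqref{P}, and it is positive by the maximum principle. Let $Q_\eps$ minimize $\|u_\eps(\eps\,\cdot)-U_{\eps,Q}\|$ over $Q\in\de\Omega$. By \eqref{prof} the minimum tends to $0$, which is \eqref{conc}. Finally $Q_\eps\to0$, by \eqref{lim} and $d(v_\eps)\to0$.
\end{proof}

The rest of the paper is not needed for Theorem \ref{th1}. Theorem \ref{th2} concerns energy differences of order $\eps$, and for it we use one more classical fact (see \cite{GNN,K} and \cite[Chapter 4]{AM}).
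\begin{description}
\item[(U3)] $\bar U$ and its first and second derivatives decay exponentially, and the kernel of $-\Delta+1-p\bar U^{p-1}$ in $H^1(\RN)$ is spanned by $\de_1\bar U,\dots,\de_N\bar U$.
\end{description}
It is applied, by the usual contradiction argument, to critical points that have already been found.

\begin{lemma}\label{lem:rate}
For the spikes of Lemma \ref{lem:spike}, the points $Q_n$ can be chosen so that the norm in \eqref{prof} is $O(\eps_n)$. Hence $\|u_n-Z_{\eps_n,Q_n}\|=O(\eps_n)$.
\end{lemma}

\begin{proof}
We mostly omit the index $n$. Starting from the points $Q_n$ in \eqref{prof}, put $U=U^{Q_n}$, $U_P=U(\cdot-P)$, $v=a_n(Q_n)^{1/(p-1)}u_n$ and $\tilde a(x)=a_n(\eps x)/a_n(Q_n)$. Choose $P\in\de\Oe$ minimizing $\|v-U_P\|$, and let $w=v-U_P$. Then $\|w\|\to0$, $|P-Q_n/\eps|$ is bounded, and $(w\mid\de_\tau U_P)=0$ for all $\tau$ tangent to $\de\Oe$ at $P$. We have
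\begin{equation}\label{res}
(U_P\mid\phi)=\int U_P^p\phi+O(\eps)\|\phi\|=\int\tilde aU_P^p\phi+O(\eps)\|\phi\| .
\end{equation}
Indeed, $J(\eps x)$, $V(\eps x)$ and $\tilde a(x)$ differ from $J(Q_n)$, $V(Q_n)$ and $1$ by at most $C\eps(1+|x-P|)$. With frozen coefficients, integration by parts leaves only $J(Q_n)\int_{\de\Oe}\phi\,\de_\nu U_P$. This is $O(\eps)\|\phi\|$, because $U$ is radial, $|(x-P)\cdot\nu(\eps x)|\le C\eps|x-P|^2$ on $\de\Oe$, and the trace inequality is uniform in $\eps$. Subtracting \eqref{res} from $(v\mid\phi)=\int\tilde av^p\phi$ gives
\begin{equation}\label{lin}
(w\mid\phi)=p\int\tilde aU_P^{p-1}w\phi+\big(O(\eps)+o(\|w\|)\big)\|\phi\| .
\end{equation}

Suppose $\eps/\|w\|\to0$ along a subsequence. By \eqref{lin}, any weak limit $\xi$ of $w(\cdot+P)/\|w\|$ solves the Neumann problem $-J(Q)\Delta\xi+V(Q)\xi=p(U^Q)^{p-1}\xi$ on $\Pi_Q$. By reflection and {\bf (U3)}, $\xi=\de_\tau U^Q$ with $\tau$ tangent at $Q$, and the orthogonality gives $\xi=0$. Then \eqref{lin} with $\phi=w/\|w\|^2$ reads $1=o(1)$. So $\|w\|=O(\eps)$. Finally replace $Q_n$ by $\eps P$. This changes $Q_n$, $a_n(Q_n)$ and $U^{Q_n}\in H^1(\RN)$ by $O(\eps)$.
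\end{proof}

\begin{remark}
Lemma \ref{lem:rate} shows that, for our solutions, the norm in \eqref{conc} is $O(\eps)$, as it is for those constructed in \cite{P}.
\end{remark}

\begin{lemma}\label{lem:exp}
Let $J$ and $V$ be constant on $\de\Omega$, and let $\sigma=2c^{-2/(p-1)}\Sigma$. Then $\|Z_{\eps,Q}\|^2=c+\eps\sigma(Q)+o(\eps)$, uniformly in $Q\in\de\Omega$. The spikes at $Q$ given by Lemma \ref{lem:spike} satisfy $\|u_n\|^2=c+\eps_n\sigma(Q)+o(\eps_n)$.
\end{lemma}

\begin{proof}
In suitable coordinates centred at $Q/\eps$, $\Oe$ is locally the set $x_N>\frac\eps2\sum\lambda_ix_i^2+O(\eps^2|x'|^3)$, where the $\lambda_i$ are the principal curvatures. So if $e$ is radial, and $e$ and $\n e$ decay exponentially,
\[
\int e(x-Q/\eps)\,dx=\int_{\Pi_Q}e-\frac{\eps H(Q)}2\int_{\R^{N-1}}e(x',0)|x'|^2dx'+o(\eps).
\]
Apply this to
\[
e=\tfrac12\big(J(Q)|\n U|^2+V(Q)U^2\big)-\tfrac1qU^q=\tfrac14J(Q)\Delta(U^2)+\big(\tfrac12-\tfrac1q\big)U^q .
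\]
Radial integration by parts gives
\[
\int_{\R^{N-1}}\Delta(U^2)(x',0)|x'|^2dx'=(N-1)\int_{\R^{N-1}}U(x',0)^2dx'.
\]
Adding the first order Taylor terms of $J$ and $V$, we obtain
\[
\tfrac12\|U_{\eps,Q}\|^2-\tfrac1q|U_{\eps,Q}|_q^q=\big(\tfrac12-\tfrac1q\big)\alpha+\eps\Sigma(Q)+o(\eps),\qquad\alpha=\int_{\Pi_Q}U^q=c^{\frac q{p-1}}.
\]
Likewise $\|U_{\eps,Q}\|^2$ and $|U_{\eps,Q}|_q^q$ are both $\alpha+O(\eps)$. Linearizing $(s,t)\mapsto st^{-2/q}$ at $(\alpha,\alpha)$ proves the first claim.

By \eqref{res}, the derivative of the quotient $\|u\|^2/|u|_q^2$ at $Z_{\eps_n,Q_n}$ is $O(\eps_n)$, and its second derivative is bounded nearby. So Lemma \ref{lem:rate} gives $\|u_n\|^2=\|Z_{\eps_n,Q_n}\|^2+O(\eps_n^2)$, which proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Now $\gamma\equiv c$ on $\de\Omega$. Take $W=\{0\}$ for a minimum and $W=T$ for a maximum, $K=1$, and $r$ small. Since $b(Z_{\eps,0})=O(\eps)$, Lemma \ref{lem:exp} gives $m_\eps\le c+\eps\sigma(0)+o(\eps)$. Along subsequences, minimizers of $I^K_\eps$ form a spike at some $Q$, and both penalty terms tend to $0$. So $|Q|\le r$ and $\pi Q=0$, which in both cases implies $\sigma(Q)\ge\sigma(0)$. By Lemma \ref{lem:exp}, $m_\eps=c+\eps\sigma(0)+o(\eps)$. Lemmas \ref{lem:exp} and \ref{lem:link} now give critical points $v_\eps$ of $I_\eps$ at level $c+\eps\sigma(0)+o(\eps)$.

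Let $u_n=v_{\eps_n}$ be a spike at $Q$ given by Lemma \ref{lem:spike}. Then
\begin{equation}\label{last}
h(d(u_n))=\eps_n\big(\sigma(0)-\sigma(Q)\big)+o(\eps_n),
\end{equation}
so $|Q|\le r$. Suppose $Q\ne0$. In the proof of Lemma \ref{lem:loc} choose $X$ with $Q\cdot X(Q)\ne0$, which is possible as $r$ is small. Then $(D_n/G_n)'(0)\to2Q\cdot X(Q)\ne0$.

The integrals $E_n(0),G_n(0),E_n'(0),G_n'(0)$ have coefficients that are Lipschitz functions of $\eps_nx$. By Lemma \ref{lem:rate} and exponential decay, they change by $O(\eps_n)$ if we replace $u_n$ by $Z_{\eps_n,Q_n}$, freeze the coefficients at $Q_n$, and replace the domain by its tangent half-space. Thus, with $A_t=D\Phi_t(Q_n)$,
\[
(E_nG_n^{-2/q})'(0)=\frac d{dt}\Big|_{t=0}R_{\Phi_t(Q_n)}\big(U\circ A_t^{-1},A_t\Pi_{Q_n}\big)+O(\eps_n).
\]
The derivative on the right vanishes, since by \eqref{half} the quotient takes its minimum value $c$ at $t=0$. So $F_n'(0)=0$ and \eqref{F} give $h'(d(u_n))=O(\eps_n)$, and \eqref{h} gives $h(d(u_n))=O(\eps_n^2)$. By \eqref{last}, $\sigma(Q)=\sigma(0)$, which is impossible because the extremum is strict.

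Hence $Q=0$, and the last paragraph of the proof of Theorem \ref{th1} applies unchanged.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} A. Ambrosetti, A. Malchiodi, Perturbation methods and semilinear elliptic problems on $\R^n$, Birkh\"auser, 2006.

\bibitem{BL} H. Brezis, E. Lieb, {\it A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc., {\bf 88}, (1983), 486--490.

\bibitem{BJ} J. Byeon, L. Jeanjean, {\it Standing waves for nonlinear Schr\"odinger equations with a general nonlinearity}, Arch. Ration. Mech. Anal., {\bf 185}, (2007), 185--200.

\bibitem{BT} J. Byeon, K. Tanaka, {\it Semi-classical standing waves for nonlinear Schr\"odinger equations at structurally stable critical points of the potential}, J. Eur. Math. Soc., {\bf 15}, (2013), 1859--1899.

\bibitem{BW} J. Byeon, Z.-Q. Wang, {\it Standing waves with a critical frequency for nonlinear Schr\"odinger equations, II}, Calc. Var. PDE, {\bf 18}, (2003), 207--219.

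\bibitem{dAPR} P. d'Avenia, A. Pomponio, D. Ruiz, {\it Semi-classical states for the nonlinear Schr\"odinger equation on saddle points of the potential via variational methods}, J. Funct. Anal., {\bf 262}, (2012), 4600--4633.

\bibitem{dPF} M. del Pino, P. Felmer, {\it Semi-classical states of nonlinear Schr\"odinger equations: a variational reduction method}, Math. Ann., {\bf 324}, (2002), 1--32.

\bibitem{dPFW} M. del Pino, P. Felmer, J. Wei, {\it On the role of mean curvature in some singularly perturbed Neumann problems}, SIAM J. Math. Anal., {\bf 31}, (1999), 63--79.

\bibitem{GNN} B. Gidas, W. M. Ni, L. Nirenberg, {\it Symmetry of positive solutions of nonlinear elliptic equations in $\R^n$}, Adv. Math. Suppl. Stud., {\bf 7A}, (1981), 369--402.

\bibitem{K} M. K. Kwong, {\it Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$}, Arch. Rational Mech. Anal., {\bf 105}, (1989), 243--266.

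\bibitem{Li} Y. Y. Li, {\it On a singularly perturbed equation with Neumann boundary condition}, Comm. PDE, {\bf 23}, (1998), 487--545.

\bibitem{L} P.-L. Lions, {\it The concentration-compactness principle in the calculus of variations. The locally compact case, I and II}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire, {\bf 1}, (1984), 109--145 and 223--283.

\bibitem{NT} W. M. Ni, I. Takagi, {\it Locating the peaks of least-energy solutions to a semilinear Neumann problem}, Duke Math. J., {\bf 70}, (1993), 247--281.

\bibitem{P} A. Pomponio, {\it Singularly perturbed Neumann problems with potentials}, Topol. Methods Nonlinear Anal., {\bf 23}, (2004), 301--322. We refer to the version arXiv:math/0310110.

\bibitem{S} M. Struwe, Variational methods, 4th edition, Springer, 2008.

\bibitem{W} X. Wang, {\it On concentration of positive bound states of nonlinear Schr\"odinger equations}, Comm. Math. Phys., {\bf 153}, (1993), 229--244.

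\bibitem{Z} C. Zhang, {\it A new approach to solving singularly perturbed NLS at local potential maxima}, arXiv:2404.11362, (2024).

\end{thebibliography}
\end{document}
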